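# Exponential Convergence of the Lifted Bass Flow from a Single Brenier Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** To estimate how fast a gradient flow approaches its limit, it is enough to compare each state with that limit. We use this observation to give a short proof of a theorem of Ercan and of Litvinov on the lifted Bass functional of martingale optimal transport. In every dimension, the flow from a bounded state converges exponentially, both in $L^2$ and in the value of the functional, with the initial errors as prefactors.

The proof uses one convex function, the Brenier potential of the limit. We write the first-order remainder of the functional as an expected Fenchel gap, bound a Gaussian density from below, and take an expectation. No regularization or uniform estimate on a family of potentials is needed, and the target need not have a density. A separate complement shows that the two estimates hold exactly when the initial state has an exponential moment.

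## 1. Introduction

Rates for gradient flows are often deduced from strong convexity. That property concerns all pairs of states, whereas a rate concerns only pairs in which one state is the limit. The distinction matters when each evaluation of the functional requires solving a transport problem, because the problem attached to the limit never changes.

The Bass functional is of this kind. Its minimizers give the starting law of the Brownian motion underlying a Bass martingale with prescribed marginals [1, 3]. Backhoff-Veraguas, Pammer, and Schachermayer [2] proved that the gradient flow of its $L^2$ lift converges. They obtained an exponential rate on the line and conjectured one in higher dimensions. The conjecture was settled by Ercan [5, Theorem 18.9] and by Litvinov [9, Theorem 2.1]. Our purpose is to give a short proof.

### 1.1 The flow and the two errors

The state is a random vector $Z$ that depends on a fixed source variable $X$. One adds Gaussian noise $\Gamma$ and transports $Z+\Gamma$ optimally to the target law. The flow moves $Z$ so as to reduce the discrepancy between $X$ and the conditional mean of the transported vector. We estimate the distance from $Z_t$ to the limit $Z^\star$ and the excess $V(Z_t)-V(Z^\star)$ of the functional.

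### 1.2 The idea of the proof

Both errors are controlled by the inequality
$$
V(Z^\star)\ge V(Z)+\langle\nabla V(Z),Z^\star-Z\rangle+m\|Z^\star-Z\|_2^2 .
$$
The remainder of the first-order expansion equals the loss incurred by using, at $Z^\star$, the target vector that is optimal at $Z$. This loss is the mean of a nonnegative Fenchel gap for the potential of $Z^\star$.

When $Z$ is bounded, the joint law of $X$ and $Z+\Gamma$ contains a product component. On that component, the target vector is independent of the centered increment $Z^\star-Z$. The loss is then at least a Jensen gap of the Gaussian-smoothed potential, which is quadratic in the increment.

### 1.3 Plan of the paper

Section 2 gives the statement and the known facts we use. **Sections 3 and 4 contain the whole proof.** Section 5 is an optional complement on unbounded initial states. Section 6 discusses earlier work, Section 7 says how the text was prepared, and Section 8 concludes.

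## 2. The setting and the theorem

### 2.1 The data

Let $d\ge1$, let $\mu,\nu$ be probability measures on $\mathbb R^d$, and let $C$ be the convex hull of $\operatorname{supp}\nu$. We assume:

- **(A1)** $\mu\le_{cx}\nu$, that is, the measures are in convex order.
- **(A2)** The pair is irreducible: if $\mu(A)>0$ and $\nu(B)>0$, then some martingale coupling of $\mu$ and $\nu$ charges $A\times B$.
- **(A3)** $C$ is compact and $\operatorname{supp}\mu\subset\operatorname{int}C$.

The theorem in [9] also assumes that $d\ge2$, that $\operatorname{supp}\nu=C$, and that $\nu$ has a density bounded above and away from zero on $\operatorname{int}C$. We do not use these conditions, so Theorem 2.1 below contains that theorem.

Fix independent $X\sim\mu$ and $\Gamma\sim N(0,I_d)$, and let $\varphi$ be the density of $\Gamma$. Put $\mathscr H=L^2(\sigma(X);\mathbb R^d)$, with inner product $\langle\cdot,\cdot\rangle_{\mathscr H}$ and norm $\|\cdot\|_2$. The Euclidean norm is $|\cdot|$.

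### 2.2 The functional and its remainder

The lifted Bass functional on $\mathscr H$ is
$$
V(Z)=\sup_{Y}\ \mathbb E\big[\langle Z+\Gamma,Y\rangle-\langle Z,X\rangle\big],
$$
where $Y$ ranges over the $\sigma(X,\Gamma)$-measurable vectors with law $\nu$.

Brenier's theorem [11, Theorem 2.12] states that an absolutely continuous law with finite second moment is sent to $\nu$ by the gradient of a convex function, and that the resulting coupling maximizes the expected inner product. Let $v_Z$ be this function for the law of $Z+\Gamma$. That law has a positive density, so $v_Z$ is finite almost everywhere, hence everywhere by convexity. Its gradient lies in $C$ almost everywhere, so $v_Z$ is Lipschitz. Let $T_Z$ be a $C$-valued Borel version of $\nabla v_Z$. Then
$$
Y_Z=T_Z(Z+\Gamma)
$$
attains the supremum defining $V(Z)$.

By [2, Lemma 2.1 and its proof], $V$ is convex and has the continuous Fréchet gradient
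$$
g(Z)=\mathbb E[Y_Z\mid X]-X .
$$
For $Z,W\in\mathscr H$, define the remainder
$$
D(W,Z)=V(W)-V(Z)-\langle g(Z),W-Z\rangle_{\mathscr H}.
$$
Since $W-Z$ is $\sigma(X)$-measurable, the formulas for $V$ and $g$ give
$$
D(W,Z)=\mathbb E\langle W+\Gamma,\;Y_W-Y_Z\rangle. \tag{1}
$$

### 2.3 The theorem

The flow is the solution of
$$
\dot Z_t=-g(Z_t),\qquad t\ge0. \tag{2}
$$

**Theorem 2.1.** *Assume (A1)–(A3), and let $Z_0\in\mathscr H\cap L^\infty$. Then (2) has a unique locally absolutely continuous solution starting at $Z_0$. This solution is $C^1$ in $\mathscr H$, has constant mean, and satisfies $\sup_t\|Z_t\|_\infty<\infty$. The functional $V$ has exactly one global minimizer $Z^\star\in\mathscr H$ with mean $\mathbb EZ_0$. There is $\kappa>0$, depending on the data and on $Z_0$, such that for all $t\ge0$,*
$$
\|Z_t-Z^\star\|_2\le e^{-\kappa t}\|Z_0-Z^\star\|_2, \tag{3}
$$
$$
V(Z_t)-\inf_{\mathscr H}V\le e^{-\kappa t}\Big[V(Z_0)-\inf_{\mathscr H}V\Big]. \tag{4}
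$$

**The known qualitative result.** Like [9], we start from the following theorem, which contains no rate.

> **[2, Theorem 1.8].** Assume (A1)–(A3). For every $Z_0\in\mathscr H$, the flow (2) exists, is unique, and converges in $\mathscr H$ to some $Z^\star\in L^\infty$. This limit is the unique minimizer of $V$ with mean $\mathbb EZ_0$. If $Z_0$ is bounded, the whole curve is uniformly bounded.

In [2], irreducibility is phrased through martingales on $[0,1]$. This is equivalent to (A2), since a martingale coupling defines a martingale with one jump. The centering of the measures in [2] is harmless, because a common translation of $\mu$ and $\nu$ does not change $V$.

Continuity of $g$ makes the flow $C^1$. Convex order gives equal barycenters, so $\mathbb Eg(Z)=0$ and the mean is conserved. Only (3) and (4) remain to be proved.

## 3. Curvature from one potential

### 3.1 Smoothing a convex function

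A Brenier potential may have flat pieces. Gaussian averaging removes them.

**Lemma 3.1.** *Let $v:\mathbb R^d\to\mathbb R$ be convex and Lipschitz. Suppose that no affine hyperplane contains $\nabla v(w)$ for almost every $w$. Then*
$$
u(z)=\int v(z+w)\,e^{-|w|^2}\,dw
$$
*is smooth, and its Hessian is positive definite at every point.*

*Proof.* First, $v$ is not affine on any line. Indeed, suppose that $v(p+s\xi)=b+as$ for all $s\in\mathbb R$, with $|\xi|=1$. At each point $w$ of differentiability,
$$
b+as\ge v(w)+\langle\nabla v(w),p+s\xi-w\rangle\qquad(s\in\mathbb R).
$$
This forces $\langle\nabla v(w),\xi\rangle=a$, contrary to the hypothesis.

Since $v$ grows at most linearly, we may differentiate $u(z)=\int v(w)e^{-|w-z|^2}dw$ under the integral any number of times. Fix $z$ and a unit vector $\xi$. For $p\perp\xi$, put $j_p(s)=v(z+p+s\xi)$. Fubini's theorem and one integration by parts in $s$ give
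$$
\partial_\xi^2u(z)=\int_{\xi^\perp}e^{-|p|^2}\int_0^\infty\big[j_p'(s)-j_p'(-s)\big]\,2s\,e^{-s^2}\,ds\,dp .
$$
Each $j_p'$ is nondecreasing and nonconstant. The bracket is therefore nonnegative, and positive for large $s$. ∎

### 3.2 The comparison inequality

The constant below may depend on $W$. This costs nothing, since we shall only take $W=Z^\star$.

**Theorem 3.2.** *Let $W\in\mathscr H$ with $\|W\|_\infty\le R$. There is $m=m(W,R)>0$ such that*
$$
D(W,Z)\ge m\|W-Z\|_2^2 \tag{5}
$$
*for every $Z\in\mathscr H$ with $\|Z\|_\infty\le R$ and $\mathbb EZ=\mathbb EW$.*

*Proof.* Put $v=v_W$ and $h=W-Z$, so that $\mathbb Eh=0$ and $|h|\le2R$. By (A3), no hyperplane carries $\nu$, so Lemma 3.1 applies to $v$. With $u$ as in that lemma, set
$$
\lambda=\min_{|z|\le2R,\ |\xi|=1}\partial_\xi^2u(z)>0,\qquad \theta=(2\pi)^{-d/2}e^{-R^2}.
$$

*Step 1: the remainder is a Fenchel gap.* Let $v^*$ be the convex conjugate of $v$, and put
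$$
\Delta(w,y)=v(w)+v^*(y)-\langle w,y\rangle\ge0 .
$$
We have $\Delta(W+\Gamma,Y_W)=0$ almost surely, because $Y_W=\nabla v(W+\Gamma)$. In particular, $v^*(Y_W)$ is integrable. Both $Y_W$ and $Y_Z$ have law $\nu$, so $\mathbb Ev^*(Y_Z)=\mathbb Ev^*(Y_W)$. Hence (1) gives
$$
D(W,Z)=\mathbb E\big[\Delta(W+\Gamma,Y_Z)-\Delta(W+\Gamma,Y_W)\big]=\mathbb E\,\Delta(W+\Gamma,Y_Z).
$$

*Step 2: bound the Gaussian density from below.* Given $X$, the vector $Z+\Gamma$ has density $\varphi(w-Z)$. Since $|w-Z|^2\le2|w|^2+2R^2$, this density is at least $\theta e^{-|w|^2}$. As $\Delta\ge0$, Tonelli's theorem yields
$$
D(W,Z)=\int\mathbb E\big[\Delta(w+h,T_Z(w))\,\varphi(w-Z)\big]dw
\ \ge\ \theta\int\mathbb E\big[\Delta(w+h,T_Z(w))\big]e^{-|w|^2}dw .
$$

*Step 3: average over $h$.* For fixed $w$ and $y$, the identity $\mathbb Eh=0$ gives
$$
\mathbb E\,\Delta(w+h,y)=\mathbb Ev(w+h)-v(w)+\Delta(w,y)\ \ge\ \mathbb Ev(w+h)-v(w).
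$$
Apply this with the nonrandom point $y=T_Z(w)$ and integrate. Taylor's formula on the ball of radius $2R$ then gives
$$
D(W,Z)\ge\theta\,\mathbb E\big[u(h)-u(0)\big]
\ge\theta\,\mathbb E\Big[\langle\nabla u(0),h\rangle+\frac\lambda2|h|^2\Big]
=\frac{\theta\lambda}2\|h\|_2^2 .
$$
Thus (5) holds with $m=\theta\lambda/2$. ∎

*Comment and intuition.* The lower bound in Step 2 does not depend on $X$. It describes a part of the noise that erases all information about $X$. On that part, the target vector cannot follow $h$, and Step 3 measures the resulting loss. The map $T_Z$ drops out there, so no estimate on it is required.

## 4. From the inequality to the two rates

Choose $R$ that bounds $\|Z^\star\|_\infty$ and every $\|Z_t\|_\infty$, and let $m=m(Z^\star,R)$. Write
$$
r(t)=\|Z_t-Z^\star\|_2,\qquad F(t)=V(Z_t)-V(Z^\star)\ge0 .
$$
Since $\mathbb EZ_t=\mathbb EZ^\star$, Theorem 3.2 gives
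$$
\langle g(Z_t),Z_t-Z^\star\rangle_{\mathscr H}=F+D(Z^\star,Z_t)\ge F+mr^2. \tag{6}
$$

### 4.1 The distance

By (2) and (6),
$$
(r^2)'=-2\langle g(Z_t),Z_t-Z^\star\rangle_{\mathscr H}\le-2mr^2 .
$$
Therefore $r(t)\le e^{-mt}r(0)$.

### 4.2 The value of the functional

By (6) and the Cauchy–Schwarz inequality,
$$
F\le\|g(Z_t)\|_2\,r-mr^2\le\frac{\|g(Z_t)\|_2^2}{4m}.
$$
Hence $F'=-\|g(Z_t)\|_2^2\le-4mF$, and $F(t)\le e^{-4mt}F(0)$.

Both (3) and (4) hold with $\kappa=m$. This proves Theorem 2.1. ∎

## 5. A complement on unbounded initial states

Nothing in this section is needed for Theorem 2.1. We give a direct proof of the boundedness quoted from [2], and then determine the initial states for which (3) and (4) hold.

Put $L=\operatorname{diam}C$, so that $|g(Z)|\le L$ almost surely. Define
$$
c=\min_{x\in\operatorname{supp}\mu,\ |e|=1}\int\langle y-x,e\rangle_+\,\nu(dy).
$$
Each integral is positive because $x\in\operatorname{int}C$. By continuity and compactness, $c>0$.

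### 5.1 Large values move inward

**Lemma 5.1.** *For every $Z\in\mathscr H$, almost surely,*
$$
\langle g(Z),Z\rangle\ge c|Z|-L\sqrt d-\frac{L^2}{c}\big(\|Z\|_2+\sqrt d\big).
$$

*Proof.* Put $U=Z+\Gamma$. Fix $x\in\operatorname{supp}\mu$ and $z=|z|e$ with $|e|=1$. For almost every $w$, monotonicity of the gradient gives $\langle T_Z(w)-Y_Z,w-U\rangle\ge0$ almost surely. Consequently,
$$
\langle T_Z(w)-x,z\rangle\ge|z|\langle Y_Z-x,e\rangle-L|w-z|-L|U| .
$$
The weight $\omega=\langle Y_Z-x,e\rangle_+$ satisfies $0\le\omega\le L$ and $\mathbb E\omega^2\ge(\mathbb E\omega)^2\ge c\,\mathbb E\omega$. Multiplying by $\omega/\mathbb E\omega$ and taking expectations, we obtain
$$
\langle T_Z(w)-x,z\rangle\ge c|z|-L|w-z|-\frac{L^2}{c}\,\mathbb E|U| .
$$
Integrate against $\varphi(w-z)\,dw$, and substitute $(x,z)=(X,Z)$. ∎

Now let $Z_0\in\mathscr H$ be arbitrary, and keep the notation $r,F$. By convexity $r$ is nonincreasing, so $\sup_t\|Z_t\|_2<\infty$. Choose a jointly measurable version of $g(Z_t)$, so that $Z_t=Z_0-\int_0^tg(Z_s)\,ds$ holds pathwise.

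For all sufficiently large $R$, Lemma 5.1 shows that almost every path satisfies $\frac{d}{dt}|Z_t|\le-c/2$ at almost every time with $|Z_t|>R$. Hence
$$
|Z_t|\le\max\{R,\ |Z_0|-ct/2\}. \tag{7}
$$

In particular, a bounded initial state has a bounded trajectory. Lemma 5.1 also shows that every minimizer is bounded, since $g$ vanishes there. Then (5) shows that minimizers with equal means coincide. Thus the only parts of [2, Theorem 1.8] that our proof requires are well-posedness of the flow and existence of a minimizer. Adding a constant vector gives that minimizer the required mean.

### 5.2 The exact condition on the initial state

**Theorem 5.2.** *Assume (A1)–(A3), and let $Z_0\in\mathscr H$. Estimates (3) and (4) both hold for some $\kappa>0$ if and only if $\mathbb Ee^{a|Z_0|}<\infty$ for some $a>0$.*

*Proof.* Suppose that (3) holds. Since $|Z_t-Z_0|\le Lt$, Chebyshev's inequality gives
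$$
\mathbb P\big(|Z_0|>1+\|Z^\star\|_\infty+Lt\big)\le r(t)^2\le r(0)^2e^{-2\kappa t}.
$$
Thus $|Z_0|$ has an exponential moment.

Conversely, suppose that it has one. Take $R\ge\|Z^\star\|_\infty$ so large that (7) holds and $\mathbb P(|Z_0|\le R)\ge1/2$. Fix $t$, and put
$$
h=Z^\star-Z_t,\qquad A=\{|Z_t|\le R\},\qquad p=\mathbb P(A),\qquad \bar h=\mathbb E[h\mid A].
$$
By (7), $p\ge1/2$.

We repeat the proof of Theorem 3.2 with $W=Z^\star$ and $Z=Z_t$. Step 1 is unchanged. In Step 2, use $\varphi(w-Z_t)\ge\theta e^{-|w|^2}\mathbf 1_A$. In Step 3, condition on $A$ and use $\Delta(w+\bar h,y)\ge0$. This gives
$$
D(Z^\star,Z_t)\ge\theta p\big(\mathbb E[u(h)\mid A]-u(\bar h)\big)\ge m\,\mathbb E\big[|h-\bar h|^2;A\big].
$$
Since $\mathbb Eh=0$, we have $|p\bar h|^2=|\mathbb E[h;A^c]|^2\le(1-p)\,\mathbb E[|h|^2;A^c]$. Therefore
$$
\mathbb E\big[|h-\bar h|^2;A\big]=\mathbb E\big[|h|^2;A\big]-p|\bar h|^2\ge r^2-p^{-1}\mathbb E\big[|h|^2;A^c\big].
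$$
On $A^c$, estimate (7) gives $|Z_0|>ct/2$ and $|h|\le2|Z_0|$. The identity in (6) now yields
$$
(r^2)'\le-2mr^2+16m\,\mathbb E\big[|Z_0|^2;\,|Z_0|>ct/2\big].
$$
The last term decays exponentially. By Gronwall's lemma so does $r$, and so does $F\le Lr$.

It remains to obtain the exact prefactors. If $Z_0=Z^\star$, the flow is constant. Otherwise $Z_0$ is not a minimizer, so
$$
(r^2)'(0)\le-2F(0)<0,\qquad F'(0)=-\|g(Z_0)\|_2^2<0 .
$$
Let $f$ be either of the nonincreasing functions $r^2$ and $F$. The function $-t^{-1}\log(f(t)/f(0))$ is continuous from $(0,\infty)$ to $(0,\infty]$. It has a positive limit at $0$ and a positive lower limit at infinity, so its infimum is positive. This gives (3) and (4). ∎

## 6. Relation to earlier work

### 6.1 The two earlier proofs

Litvinov [9] proves strong convexity on bounded sets with a fixed mean. He constructs entropic optimizers, interpolates their potentials, and differentiates a comparison function twice. He then estimates the potentials uniformly, applies a two-copy argument, and removes the entropy.

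We retain from [9] the use of a common lower bound for Gaussian densities, the idea that an averaged Hessian suffices, and the scheme of Section 4. The remaining steps disappear for three reasons:

- The Fenchel gap is an exact formula for the remainder, so no regularization or interpolation is needed.
- The potential is fixed, so a minimum over a compact set replaces the uniform estimates.
- The density is bounded below before averaging, so the identity $\mathbb Eh=0$ replaces the posterior laws and the two copies.

Ercan's preprint [5] is earlier than [9]. It proves exponential convergence from bounded states in Theorem 18.9, and treats bounded trajectories in Proposition 18.12. Only excerpts of that section were available to us, so our step-by-step comparison is with [9] alone. Any step shared with [5] should be credited to Ercan. We also claim no priority for dropping the density assumption.

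### 6.2 Sources of the tools

Measuring the suboptimality of a coupling by its Fenchel gap is standard in the stability theory of optimal transport; see [6, 8]. Step 2 is a Doeblin minorization. Convexity properties of Gaussian-smoothed potentials, of the kind in Lemma 3.1, are familiar from the theory of Bass martingales [1]. Section 4.2 is the Polyak–Łojasiewicz argument [10]. Lemma 5.1 is a quantitative form of the confinement idea in [2, Section 3].

Geometric rates are also known for entropic martingale algorithms [4, 7]. Those results concern different dynamics and are not used here.

**Limitations.** The constant $m$ is defined through the potential of the minimizer and is not claimed to be sharp. Theorem 3.2 does not assert uniformity in $W$, which [9, Theorem 4.4] provides. The convergence theorem does not require that uniformity.

## 7. Verification and use of AI

This paper, including its proofs, was written by an AI system. The arguments have not been formalized or refereed. The Lean development accompanying [9] verifies the argument of that paper and does not cover the present one.

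## 8. Conclusion

Exponential convergence of the lifted Bass flow follows from one inequality comparing the current state with the limit. That inequality needs only the Brenier potential of the limit, Fenchel's inequality, and a lower bound on the Gaussian density. It yields both estimates at all times, with the initial errors as prefactors. A localized form of the same inequality extends them to initial states with an exponential moment, and this class cannot be enlarged.

## References

1. J. Backhoff-Veraguas, M. Beiglböck, W. Schachermayer, B. Tschiderer, *Existence of Bass martingales and the martingale Benamou–Brenier problem in $\mathbb R^d$*, arXiv:2306.11019.
2. J. Backhoff-Veraguas, G. Pammer, W. Schachermayer, *The gradient flow of the Bass functional in martingale optimal transport*, arXiv:2407.18781.
3. J. Backhoff-Veraguas, W. Schachermayer, B. Tschiderer, *The Bass functional of martingale transport*, arXiv:2309.11181.
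4. G. Bifronte, A. Ley, M. Sylvestre, *On the linear convergence of SISTA for entropic martingale optimal transport*, arXiv:2610.26504.
5. E. Ercan, *Vector balancing in convex order*, arXiv:2609.38228.
6. N. Gigli, *On Hölder continuity-in-time of the optimal transport map towards measures along a curve*, Proc. Edinb. Math. Soc. 54 (2011), 401–409.
7. A. Kazeykina, Z. Ren, H. Wang, *Exponential convergence of Sinkhorn algorithm for entropy martingale optimal transport*, arXiv:2609.18850.
8. W. Li, R. H. Nochetto, *Quantitative stability and error estimates for optimal transport plans*, IMA J. Numer. Anal. 41 (2021), 1941–1965.
9. D. Litvinov, *Exponential convergence of the lifted gradient flow of the Bass functional*, arXiv preprint, October 2026.
10. B. T. Polyak, *Gradient methods for the minimisation of functionals*, USSR Comput. Math. Math. Phys. 3 (1963), 864–878.
11. C. Villani, *Topics in Optimal Transportation*, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.
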